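\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\againname}{}
\newtheorem*{againthm}{\againname}
\newenvironment{again}[1]{\renewcommand{\againname}{Theorem \ref{#1}}\begin{againthm}}{\end{againthm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Nm}{Nm}

\title{Sums of seven octahedral numbers beyond $10^{350}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every integer greater than $10^{350}$ is a sum of seven positive octahedral numbers, and also a sum of seven positive tetrahedral numbers. The previous bound for octahedral numbers, due to Brady, was $e^{10^7}$. The gain comes from running Linnik's ergodic method at many split primes at once, and no computer search is used. Pollock's octahedral conjecture remains open below $10^{350}$.
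\end{abstract}

\maketitle

\section{Introduction}

The octahedral numbers are the values $1,6,19,44,\dots$ of $\frac{2x^3+x}{3}$, and the tetrahedral numbers are the values $1,4,10,20,\dots$ of $\frac{x^3-x}{6}$. Pollock \cite{pollock} predicted that every positive integer is a sum of at most seven of the former, and of at most five of the latter. Of his conjectures on the five regular solids, these are the two still unsettled. The case of cubes is classical, and corrected forms of the icosahedral and dodecahedral conjectures were proved by Basak, Dong, Saettone and Zaharescu \cite{bdsz}.

Hua \cite{hua} showed that eight values of a cubic polynomial suffice for all large integers, subject to the obvious conditions, and Watson \cite{watson} showed that eight tetrahedral numbers suffice for all positive integers. Brady \cite{brady}, adapting Linnik's proof of the seven cubes theorem \cite{linnik}, replaced Hua's eight by seven for a wide class of cubic polynomials. For the octahedral numbers he made the result explicit: every integer greater than
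\[
e^{10^7} > 10^{4342944}
\]
is a sum of seven of them. This is still the bound quoted in the recent paper \cite{dnz}, and we know of no improvement to it. We prove the following.

\begin{again}{main}
Every integer $n>10^{350}$ is a sum of seven positive octahedral numbers, and is also a sum of seven positive tetrahedral numbers.
\end{again}

We have not been able to treat the integers below $10^{350}$, so this falls short of Pollock's octahedral conjecture. For comparison, Siksek's determination \cite{siksek} of all sums of seven cubes started from Ramar\'e's bound $e^{524}\approx 10^{228}$ \cite{ramare}.

The proof begins as in \cite{linnik,brady}. Both polynomials have the shape $f(x)=\frac{ax^3+cx}{6}$, with $(a,c)=(4,2)$ or $(1,-1)$, and
\begin{equation}\label{identity}
\sum_{i=1}^3\big(f(b_iT+x_i)+f(b_iT-x_i)\big)=2\sum_{i=1}^3 f(b_iT)+aT\sum_{i=1}^3 b_ix_i^2 .
\end{equation}
One fixes $b_1,b_2,b_3$, takes $T=2^i3^j$, and chooses a seventh summand $f(u)$ so that
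\begin{equation}\label{mdef}
m(u)=\frac{1}{aT}\Big(n-f(u)-2\sum_{i=1}^3 f(b_iT)\Big)
\end{equation}
is an integer. It remains to represent $m(u)$ by $\sum b_ix_i^2$. Theorems such as that of Duke and Schulze-Pillot \cite{dsp} do this for large $m(u)$, but with no numerical bound. We supply one for a particular form.

\begin{defn}
Let $\mathcal{P}$ be the set of the $67$ primes between $100$ and $500$ other than $101$, $109$ and $113$. An integer $m$ is \emph{well split} if $\left(\frac{-m}{p}\right)=1$ for at least $25$ primes $p\in\mathcal{P}$.
\end{defn}

\begin{again}{quadratic}
Let $m,m'>10^{234}$ be well split, with $m\equiv1\pmod 4$ and $m'\equiv 2\pmod 4$. Then at least one of $m,m'$ is represented by $101^2x_1^2+109^2x_2^2+113^2x_3^2$.
\end{again}

We use Linnik's ergodic method, in the spirit of Ellenberg, Michel and Venkatesh \cite{emv}. A prime $p$ which splits in $\Q(\sqrt{-m})$ makes each integer point on the sphere of radius $\sqrt m$ trace out a walk on a finite graph. If $m$ is not represented, all these walks miss a set of vertices of some density $\mu$. On the other hand, Linnik's basic lemma shows that a fair proportion of all walks of length $r$ occur, so long as $p^r$ is not much larger than $\sqrt m$. With one prime, as in \cite{brady}, a contradiction requires $\log m$ to be a large multiple of $1/\mu$.

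Our main change is to take single steps at many different primes. The edges of one graph become the vertices of the next, and each new prime nearly doubles the density of the forbidden set. After $O(\log(1/\mu))$ primes almost everything is forbidden, and a short walk at one last prime finishes the argument. (The doubling resembles derandomized squaring of graphs \cite{rv}. Two split primes have been used for other purposes in Linnik-type problems, for instance in \cite{aes,kwy}.) Forcing so many primes to split by congruences would make $u$ too large, so we average over $u$ instead and use whichever primes happen to split.

Two further changes lower the constants. Because the $b_i$ are squares, $\mu$ has order $(b_1b_2b_3)^{-1/2}$ rather than $(b_1b_2b_3)^{-1}$. Also, we remove square factors of $m$ with Hecke operators, so the basic lemma is needed only for squarefree numbers. From \cite{brady} we keep the choice $T=2^i3^j$, the use of two numbers $m,m'$ together with an explicit form of the Siegel--Tatuzawa theorem, and the idea of shortening the divisor sums in the basic lemma.

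\section{Some preliminary lemmata}

The first lemma provides $T$.

\begin{lem}\label{smooth}
If $y>10^{30}$, then $[y,1.0137y]$ contains an integer of the form $2^i3^j$.
\end{lem}
\begin{proof}
Let $T_0$ be the largest such integer below $y$. Since $T_0\ge y/2>2^{19}3^{41}$, it is divisible by $2^{19}$ or by $3^{41}$. Multiply it by $3^{12}/2^{19}=1.0136\ldots$ or by $2^{65}/3^{41}=1.0115\ldots$ accordingly.
\end{proof}

The second provides the split primes.

\begin{lem}\label{split}
Let $F\in\Z[\frac16][j]$ be an integer-valued cubic polynomial whose leading coefficient is a unit of $\Z[\frac16]$. Then $F(j)$ is well split for some integer $j$ with $|j|\le185$.
\end{lem}
\begin{proof}
Give $j$ the weight $w_j=\max(186-|j|,0)/186^2$, so that $\sum w_j=1$. Fix $p\in\mathcal P$, and put
\[
\widehat w(h)=\sum_j w_je^{2\pi ihj/p},\qquad S(h)=\sum_{j \bmod p}\Big(\frac{-F(j)}{p}\Big)e^{-2\pi ihj/p},\qquad W_p=\sum_{p\mid j}w_j.
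\]
Then $\widehat w(h)\ge0$, $\widehat w(0)=1$ and $\frac1p\sum_{h\bmod p}\widehat w(h)=W_p$. In particular, no residue class modulo $p$ has weight greater than $W_p$, and the zeros of $F$ modulo $p$ have weight at most $3W_p$. Weil's bounds \cite[Chapter II]{schmidt} give $|S(0)|\le2\sqrt p$ and $|S(h)|\le3\sqrt p$, so
\[
\Big|\sum_j w_j\Big(\frac{-F(j)}{p}\Big)\Big|=\Big|\frac1p\sum_{h\bmod p}\widehat w(h)S(h)\Big|\le3\sqrt p\,W_p-\frac1{\sqrt p}.
\]
Hence the $j$ with $\big(\frac{-F(j)}{p}\big)=1$ have weight at least $\frac12(1-E_p)$, where
\[
E_p=3(\sqrt p+1)W_p-p^{-1/2}.
\]

For $p<186$ we have $W_p=(558-2p)/186^2$, and the first term of $E_p$ decreases with $p$. Thus $E_p<0.341-0.096$ for $p=103,107$, and $E_p<0.324-0.074$ for $127\le p\le181$. For $p>186$ we have $E_p=(\sqrt p+1)/62-p^{-1/2}$, which increases with $p$. It follows that $E_p<0.25$ for the $34$ primes of $\mathcal P$ below $300$, that $E_p<0.29$ for the $16$ between $300$ and $400$, and that $E_p<0.333$ for the remaining $17$. The weighted mean of the number of $p\in\mathcal P$ with $\big(\frac{-F(j)}{p}\big)=1$ is therefore at least
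\[
\tfrac12(34\cdot0.75+16\cdot0.71+17\cdot0.667)>24.\qedhere
\]
\end{proof}

The last lemma of this section concerns the divisor function $\tau$. Inequalities like its first part go back to van der Corput, and this one is due to Friedlander and Iwaniec (see \cite[Chapter 22]{opera}). We include the short proof.

\begin{lem}\label{divisor}
For every positive integer $n$ we have $\tau(n)\le9\sum_{q\mid n,\ q\le n^{1/3}}\tau(q)$. For $y\ge1$ we have
\[
\sum_{q\le y,\ q\text{ \rm odd}}\frac{\tau(q)}{q}\le\frac{(\log y+4)^2}{8},\qquad
\sum_{q\le y,\ q\text{ \rm odd}}\tau(q)\le\frac{y(\log y+4)}{4}.
\]
\end{lem}
\begin{proof}
Each of the $\tau_3(n)$ ordered factorizations of $n$ into three factors has a factor at most $n^{1/3}$. By the Cauchy--Schwarz inequality,
\[
\tau_3(n)^2\le\Big(3\sum_{q\mid n,\ q\le n^{1/3}}\tau(n/q)\Big)^2\le9\Big(\sum_{q\mid n,\ q\le n^{1/3}}\tau(q)\Big)\sum_{q\mid n}\frac{\tau(n/q)^2}{\tau(q)}.
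\]
The last sum is multiplicative, and it is at most $\tau_3(n)^2/\tau(n)$ because
\[
\sum_{i=0}^r\frac{(r+1-i)^2}{i+1}\le(r+1)^2+\frac{r(r+1)(2r+1)}{12}\le\frac{(r+1)(r+2)^2}{4}.
\]

For the other two bounds put $\ell=\log y$. The sum of a positive decreasing function $\phi$ over the odd $q\le y$ is at most $\phi(1)+\frac12\int_1^y\phi$. Applying this to $1/t$ and then to $(1+\frac12\log(y/t))/t$ bounds the first sum by $1+\ell+\ell^2/8$. The second sum is at most the sum of $\frac12(y/q+1)$ over odd $q\le y$, which is at most $\frac y2(1+\frac\ell2)+\frac y2$.
\end{proof}

\section{Seven octahedral or tetrahedral numbers}

We now deduce the main result from Theorem \ref{quadratic}, whose proof occupies the next section.

\begin{thm}\label{main}
Every integer $n>10^{350}$ is a sum of seven positive octahedral numbers, and is also a sum of seven positive tetrahedral numbers.
\end{thm}
\begin{proof}
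Let $f(x)=\frac{ax^3+cx}{6}$ with $(a,c)=(4,2)$ or $(1,-1)$. Take $(b_1,b_2,b_3)=(101^2,109^2,113^2)$, so that
\[
b_1^3=1.06152\ldots\cdot10^{12},\qquad \tfrac13(b_1^3+b_2^3+b_3^3)=1.60685\ldots\cdot10^{12}.
\]
Since $1.0137^3<2.668/2.56$, Lemma \ref{smooth} gives an integer $T=2^i3^j$ with
\[
2.56\cdot10^{12}\le\frac{n}{aT^3}\le2.668\cdot10^{12}.
\]
In particular $T>10^{112}$.

In the octahedral case $f(3t)=18t^3+t$, and in the tetrahedral case $f(6t)=36t^3-t$. The difference quotients of these polynomials in $t$ are prime to $6$, so each permutes the residues modulo $4aT$. In both cases $f(u+48T)\equiv f(u)\pmod{4aT}$. We can therefore find $u_0$ with $2\le u_0\le48T+1$ such that the number $m(u)$ in \eqref{mdef} is an integer congruent to $1$ modulo $4$ whenever $u\equiv u_0\pmod{48T}$.

Apply Lemma \ref{split} to $F(j)=m(u_0+48T(j+185))$. As $48\cdot371=17808$, we obtain $u$ with $2\le u\le17809T$ such that $m(u)$ is well split and congruent to $1$ modulo $4$. In the same way we obtain $u'$ in the same range such that $m(u')$ is well split and congruent to $2$ modulo $4$.

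Throughout this range, $m(u)/T^2$ differs by less than $1$ from
\[
\frac{n}{aT^3}-\frac{b_1^3+b_2^3+b_3^3}{3}-\frac{u^3}{6T^3},
\]
and $17809^3/6<0.9414\cdot10^{12}$. Hence $m(u)$ and $m(u')$ both lie between $10^{10}T^2$ and $1.0612\cdot10^{12}T^2$. The lower bound exceeds $10^{234}$, so by Theorem \ref{quadratic} one of them equals $\sum b_ix_i^2$ for some integers $x_i$. The upper bound gives $|x_i|<0.9999\,b_iT$, so $b_iT\pm x_i\ge2$. Now \eqref{identity} and \eqref{mdef} express $n$ as a sum of seven positive values of $f$.
\end{proof}

\section{Proof of Theorem \ref{quadratic}}

Let $\B$ be the ring of Hurwitz quaternions. It has $24$ units, all its left ideals are principal, and for an odd prime $p$ the set $\Gamma_p$ of its elements of norm $p$ has size $24(p+1)$. We identify its elements of trace zero with $\Z^3$. For each odd $p$ we fix an isomorphism $\B\otimes\Z_p\cong M_2(\Z_p)$, under which the norm becomes the determinant. Inner products of real functions on a finite set are taken with respect to the uniform probability measure. We write
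\[
\lambda_p=\frac{2\sqrt p}{p+1}.
\]

The following standard consequence of the Ramanujan bound in weight two underlies the graphs of \cite{lps} and \cite{emv}.

\begin{lem}\label{hecke}
Let $q$ be odd, and let $(\B/q\B)^\times$ act transitively on a set $\Omega$. Suppose that scalars act trivially, and that the norm maps the stabilizer of a point onto $(\Z/q)^\times$. For a prime $p\nmid 2q$ put
\[
H_pF(\omega)=\frac1{|\Gamma_p|}\sum_{\gamma\in\Gamma_p}F(\gamma\omega).
\]
Then $H_p$ is self-adjoint, fixes the constants, and has norm at most $\lambda_p$ on the functions of mean zero.
\end{lem}
\begin{proof}
Self-adjointness holds because $\bar\gamma$ acts as $\gamma^{-1}$. Since $\Gamma_p$ is stable under multiplication by units on either side, it suffices to consider $\B^\times$-invariant functions. Let $U\subset(\B\otimes\widehat\Z)^\times$ be the preimage of a stabilizer. As $\B$ has class number one,
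\[
\B^\times\backslash\Omega=(\B\otimes\Q)^\times\backslash(\B\otimes\mathbb A_f)^\times/U,
\]
and $(p+1)H_p$ is the usual Hecke operator on this quotient. We have $\Nm U=\widehat\Z^\times$, so the only one-dimensional automorphic representation which occurs is the trivial one. By the Jacquet--Langlands correspondence \cite{jl}, every other eigenvalue is the $p$th Hecke eigenvalue of a holomorphic cusp form of weight two and level prime to $p$. Such an eigenvalue has absolute value at most $2\sqrt p$ \cite[Th\'eor\`eme 8.2]{deligne}.
\end{proof}

Fix a positive integer $m\equiv1,2\pmod4$. Put $s_0=101\cdot109\cdot113$, let $g$ be the product of the primes $p\mid s_0$ with $p^2\mid m$, and write
\[
m=d(gk)^2,\qquad s=s_0/g,
\]
with $d$ squarefree. Then $(k,2s)=1$ and $d\equiv m\pmod4$. Let
\[
\X_0=\{x\in\Z^3:\Nm x=d\},\qquad\X=\{x\in k^{-1}\Z^3:\Nm x=d\},\qquad h=|\X_0|.
\]
We have $h>0$ by the three squares theorem.

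Call a prime $p\nmid2s_0$ \emph{split} if $\left(\frac{-m}{p}\right)=1$, and call any product of powers of split primes a \emph{level}. Levels are prime to $2sdk$. For each split $p$ fix $l_p\in\Z_p$ with $l_p^2=-d$. An element $x\in\X$, viewed in $M_2(\Z_p)$, has eigenvalues $\pm l_p$, which are distinct modulo $p$. For a level $L$, the $l_p$-eigenlines for $p\mid L$ thus determine a point $\xi_L(x)\in\PP^1(\Z/L)$.

\begin{defn}
Let $\Sigma$ be the set of vectors in $(\Z/s)^3$ which have norm $d$ and are nonzero modulo each prime dividing $s$. Let $\overline\Sigma$ be the set of lines they span. For a level $L$, put
\[
\Omega_L=\overline\Sigma\times\PP^1(\Z/L).
\]
The \emph{state} of $x\in\X$ is $\sigma_L(x)=([x\bmod s],\xi_L(x))\in\Omega_L$. We write $\alpha_L=|\sigma_L(\X)|/|\Omega_L|$ for the proportion of states which occur, and define
\[
\nu_L(\omega)=\frac{|\Omega_L|}{h}\,\#\{x\in\X_0:\sigma_L(x)=\omega\}.
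\]
\end{defn}

The group $(\B/sL\B)^\times$ acts on $\Omega_L$, by conjugation on the first factor and linearly on the second. Lemma \ref{hecke} applies to this action. Indeed, modulo a prime $p\mid s$, nonzero matrices $x$ of trace zero and determinant $d$ are all conjugate. The stabilizer of the line through $x$ contains the torus $\mathbb F_p[x]^\times$ if $p\nmid d$, and is a Borel subgroup if $p\mid d$. The stabilizer of a point of $\PP^1(\Z/L)$ is a Borel subgroup as well, and the determinant is surjective on each of these groups. Note also that
\begin{equation}\label{equiv}
\sigma_L(\gamma x\gamma^{-1})=\gamma\sigma_L(x)
\end{equation}
whenever $\gamma\in\B$ has norm prime to $sL$ and both $x$ and $\gamma x\gamma^{-1}$ lie in $\X$. In particular $\sigma_L(\X)$ is $\B^\times$-invariant.

\begin{lem}\label{start}
If $m$ is not represented by $101^2x_1^2+109^2x_2^2+113^2x_3^2$, then $1-\alpha_1>4\cdot10^{-6}$.
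\end{lem}
\begin{proof}
Suppose that the primes $p\mid s$ can be assigned to distinct coordinates of some $x\in\X$, so that each of these coordinates vanishes modulo its prime. Then the integer vector $gkx$ gives a representation of $m$. So no line in $\overline\Sigma$ with this property is a state.

Each $p\mid s$ is congruent to $1$ modulo $4$. There are at most $p(p+1)$ nonzero vectors of norm $d$ modulo $p$, and at least $p-5$ of them vanish in a given coordinate and in no other. If $s=s_0$, the six assignments therefore exclude disjoint sets of total density at least
\[
6\cdot\frac{96}{101\cdot102}\cdot\frac{104}{109\cdot110}\cdot\frac{108}{113\cdot114}>4\cdot10^{-6}.
\]
If $s\ne s_0$, a single assignment already excludes a set of density at least $0.008^2$.
\end{proof}

The next lemma shows how this small deficit grows with the level. Its proof uses the usual bound for the probability that a walk on an expander stays in a given set (see \cite[Section 3]{hlw}).

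\begin{lem}\label{step}
Let $L$ be a level, let $p\nmid L$ be split, and let $r\ge1$. Then
\begin{equation}\label{walk}
\alpha_{Lp^r}\le\alpha_L\big(\lambda_p+(1-\lambda_p)\alpha_L\big)^r\Big(1+\frac1p\Big)^{r-1}.
\end{equation}
In particular,
\begin{equation}\label{odds}
\frac{1-\alpha_{Lp}}{\alpha_{Lp}}\ge(2-\lambda_p)\frac{1-\alpha_L}{\alpha_L}.
\end{equation}
\end{lem}
\begin{proof}
Write $A=\sigma_L(\X)$, $\alpha=\alpha_L$ and $\lambda=\lambda_p$, and fix a set $\Delta$ of $p+1$ representatives for $\B^\times\backslash\Gamma_p$. Let $(\omega,\xi)\in\Omega_L\times\PP^1(\Z/p^r)$ be the state of some $x\in\X$ at level $Lp^r$. For $0\le i\le r$, the elements of $\B$ which annihilate $\xi$ modulo $p^i$ form a left ideal $I_i$ of index $p^{2i}$. These ideals are nested, so $I_i=\B\gamma_i$ with $\gamma_i=\delta_i\cdots\delta_1$ and $\delta_1,\dots,\delta_r\in\Delta$. The sequence $(\delta_i)$ determines $I_r$, and hence $\xi$.

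Since $kx\in\B$ preserves the line $\xi$, we have $\gamma_i\,kx\in\B\gamma_i$, and so $\gamma_ix\gamma_i^{-1}\in\X$. By \eqref{equiv},
\[
\omega,\quad\delta_1\omega,\quad\delta_2\delta_1\omega,\quad\dots,\quad\delta_r\cdots\delta_1\omega
\]
all lie in $A$. On $\B^\times$-invariant functions, $H_p$ is the average over $\Delta$. If $M$ denotes multiplication by $1_A$, the number of tuples $(\omega,\delta_1,\dots,\delta_r)$ with this property is therefore
\[
|\Omega_L|(p+1)^r\big\langle1_A,(MH_pM)^r1_A\big\rangle.
\]
For $F$ supported on $A$ we have $\langle F,1\rangle^2\le\alpha\|F\|^2$, so Lemma \ref{hecke} gives
\[
|\langle F,H_pF\rangle|\le\lambda\|F\|^2+(1-\lambda)\langle F,1\rangle^2\le(\lambda+(1-\lambda)\alpha)\|F\|^2 .
\]
This bounds the norm of the self-adjoint operator $MH_pM$. Dividing by $|\Omega_{Lp^r}|=|\Omega_L|(p+1)p^{r-1}$, we obtain \eqref{walk}. The case $r=1$ gives
\[
\frac{1-\alpha_{Lp}}{\alpha_{Lp}}\ge\frac{1-\alpha}{\alpha}\cdot\frac{1+(1-\lambda)\alpha}{\lambda+(1-\lambda)\alpha}\ge(2-\lambda)\frac{1-\alpha}{\alpha}.\qedhere
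\]
\end{proof}

In the other direction, $\alpha_L$ cannot be very small unless $\nu_L$ is concentrated. Square factors of $m$ help here. We exploit them with Chebyshev polynomials, as in the diameter bound of \cite{lps}.

\begin{lem}\label{square}
For every level $L$ we have $1-\alpha_L\le2k^{-1/2}\alpha_L\|\nu_L\|^2$.
\end{lem}
\begin{proof}
Keep the notation $A,\alpha$. If $x\in\X_0$ and $\gamma\in\B$ has norm dividing $k$, then $\gamma x\gamma^{-1}\in\X$. By \eqref{equiv}, the function $H_{p_1}\cdots H_{p_j}1_A$ equals $1$ on the support of $\nu_L$ whenever $p_1\cdots p_j\mid k$. Let $C_r$ be the Chebyshev polynomial of degree $r$, so that $|C_r|\le1$ on $[-1,1]$ and $C_r(1/\lambda_p)=\frac12(p^{r/2}+p^{-r/2})$. Put
\[
R=\prod_{p^r\|k}\frac{C_r(H_p/\lambda_p)}{C_r(1/\lambda_p)}.
\]
This is a linear combination of the above products, with coefficients summing to $1$. Therefore $\langle\nu_L,R(1_A-\alpha)\rangle=1-\alpha$. By Lemma \ref{hecke} and the Cauchy--Schwarz inequality,
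\[
(1-\alpha)^2\le\|\nu_L\|^2\,\alpha(1-\alpha)\prod_{p^r\|k}\frac{4p^r}{(p^r+1)^2}.
\]
The function $4q^{3/2}/(q+1)^2$ decreases for $q\ge3$. At $q=3,5,7,11,13$ it is less than $1.3$, $1.25$, $1.16$, $1.02$, $1$ respectively. Since $k$ is odd, the last product is at most $2k^{-1/2}$.
\end{proof}

We bound $\|\nu_L\|$ by the following explicit version of Linnik's basic lemma, whose proof is postponed to the end of the section.

\begin{lem}\label{basic}
Let $L>1$ be a level, and put
\[
N=s^2L,\qquad Z=\frac{N}{\sqrt{2d}},\qquad G=\log m+19.
\]
Suppose that $Z\ge1$ and $\prod_{p\mid N}(1+1/p)\le\frac43$. Then for any $Y\ge\sqrt{2d}/h$ we have
\[
\|\nu_L\|^2\le\tfrac43ZY+Y^2\big(G^4+72Z^{2/3}G^2\big).
\]
\end{lem}

For a lower bound on $h$ we quote Brady's form of the Siegel--Tatuzawa theorem. Here $t(d)$ is the number of primitive vectors of norm $d$ in $\Z^3$.

\begin{lem}[{\cite[Lemma 10]{brady}}]\label{siegel}
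Let $d,d'\not\equiv0,4,7\pmod8$ be positive integers whose squarefree parts differ. For $0\le\epsilon<10^{-3}$,
\[
\max\Big(\frac{t(d)}{d^{1/2-\epsilon}},\frac{t(d')}{(d')^{1/2-\epsilon}}\Big)\ge\frac{12\epsilon}{\pi}\prod_{p>2}\min\Big(1,\ p^{2\epsilon}\Big(1-\frac1p\Big)\Big).
\]
\end{lem}

\begin{thm}\label{quadratic}
Let $m,m'>10^{234}$ be well split, with $m\equiv1\pmod 4$ and $m'\equiv 2\pmod 4$. Then at least one of $m,m'$ is represented by $101^2x_1^2+109^2x_2^2+113^2x_3^2$.
\end{thm}
\begin{proof}
The squarefree parts of $m$ and $m'$ have opposite parity. Apply Lemma \ref{siegel} to them and let $\epsilon\to10^{-3}$. The factors with $p\ge109$ equal $1$, since $0.002\log p>1/(p-1)$ for these $p$, and $\prod_{3\le p\le107}(1-1/p)>0.23$. So for one of the two numbers, which from now on we call $m$, we have
\[
h\ge\frac{12\cdot0.23}{1000\pi}\,d^{0.499}.
\]
We may thus take $Y=1610\,m^{0.001}$ in Lemma \ref{basic}. Assume that $m$ is not represented, and note that $\log m>538$.

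Let $p_1<\dots<p_{25}$ be split primes in $\mathcal P$, and put $L_0=p_1\cdots p_{24}$. Listing the smallest members of $\mathcal P$ shows that
\[
p_1\ge103,\qquad p_3\ge127,\qquad p_9\ge157,\qquad p_{21}\ge227,\qquad p_{25}\ge241.
\]
The $24$ largest primes below $499$ run from $353$ to $491$ and have sum $10150$. Hence $L_0<423^{24}$, and
\begin{equation}\label{size}
s_0^2L_0<e^{173.3}.
\end{equation}

By Lemma \ref{start} and twenty applications of \eqref{odds}, at level $p_1\cdots p_{20}$ we have
\[
\frac{1-\alpha}{\alpha}>4\cdot10^{-6}\cdot1.8^2\cdot1.82^6\cdot1.84^{12}>0.709,
\]
so $\alpha<0.586$. By \eqref{walk}, each of the next four primes replaces $\alpha$ by at most $\alpha(0.133+0.867\alpha)$. This gives the successive bounds $0.376$, $0.173$, $0.049$, and finally $\alpha_{L_0}<0.009$. For $p=p_{25}$ we have
\[
(\lambda_p+0.009)\Big(1+\frac1p\Big)\le\frac2{\sqrt p}+0.0091\le p^{-0.36},
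\]
because $2p^{-0.14}+0.0091p^{0.36}$ is convex in $\log p$ and is less than $1$ at $p=241$ and at $p=499$. Using \eqref{walk} once more, we obtain
\begin{equation}\label{small}
\alpha_{L_0p^r}\le0.009\,p^{-0.36r}\qquad(r\ge0).
\end{equation}

Next we choose $r$. Trivially $\|\nu_1\|^2\le|\Omega_1|<1.6\cdot10^{12}$, so Lemmas \ref{start} and \ref{square} give $k<10^{36}<e^{83}$. Since $gs^2\le s_0^2$, it follows from \eqref{size} that
\begin{equation}\label{room}
\frac{\sqrt{2d}}{s^2L_0}\ge\frac{\sqrt m}{e^{173.3}\,k}>1.
\end{equation}
As $p<500$, there is an $r\ge0$ such that, for $L=L_0p^r$,
\[
16000<Z=\frac{s^2L}{\sqrt{2d}}\le8\cdot10^6 .
\]
The number $s^2L$ has at most $28$ distinct prime factors, all greater than $100$, and $1.01^{28}<\frac43$. So Lemma \ref{basic} applies. Since $G>557$ and $\frac43Z^{1/3}<Y$, it gives
\[
\|\nu_L\|^2\le Y^2G^4\Big(1+\frac{Z^{2/3}}{4000}\Big).
\]
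By \eqref{small} and \eqref{room},
\[
\alpha_L\le0.009\Big(\frac{e^{173.3}\,k}{Z\sqrt m}\Big)^{0.36}.
\]
The function $Z^{-0.36}(1+Z^{2/3}/4000)$ is convex in $\log Z$, and is less than $0.037$ at both ends of our range. Lemma \ref{square} now yields
\[
0.99<1-\alpha_L\le2\cdot0.009\cdot0.037\cdot1610^2\,e^{0.36\cdot173.3}\,m^{-0.178}G^4<e^{70}m^{-0.178}(\log m+19)^4.
\]
The right hand side decreases for $\log m\ge538$, and at $\log m=538$ it is less than $e^{-0.4}$. This is a contradiction.
\end{proof}

It remains to prove Lemma \ref{basic}. As usual in Linnik's method, we count pairs of vectors with a given inner product one prime at a time (compare \cite{emv} and \cite[Section 5]{brady}). We keep track of the eigenlines in order not to lose a factor $\tau(L)$. Let $\tau(n;q)$ denote the number of divisors of $n$ which are prime to $q$.

\begin{lem}\label{pairs}
Let $L>1$ be a level and $N=s^2L$. Call a pair $(x,y)\in\X_0^2$ \emph{close} if $x\ne y$, $x\equiv y\pmod s$ and $\xi_L(x)=\xi_L(y)$. Every close pair has $\Nm(x-y)=2Nn$ for an integer $n$ with $1\le n<2d/N$. The number of close pairs with a given $n$ is at most
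\[
192\,\tau(n;2)\,\tau(2d-Nn;2d).
\]
\end{lem}
\begin{proof}
Put $v=(x-y)/s$ and $w=x+y$. These are integer vectors with $vw=-wv$ and $s^2\Nm v+\Nm w=4d$. The norm of $v$ is even, and it is divisible by $L$ because $v$ annihilates $\xi_L(x)$. Thus
\[
\Nm v=2Ln,\qquad\Nm w=2(2d-Nn)
\]
with $n\ge1$. Also $w\ne0$, since $L\nmid2d$.

Fix one close pair $(x,y)$ with this value of $n$. Any other has the same Gram matrix, so it equals $(\gamma x\gamma^{-1},\gamma y\gamma^{-1})$ for some $\gamma\in(\B\otimes\Q)^\times$. Only $24$ rotations preserve $\Z^3$, so at most $24$ pairs give rise to the same maximal order $\gamma^{-1}\B\gamma$. This order is determined by its completions. At $2$ there is only one maximal order. At an odd prime $p$ the completion is determined by the lattice $\Lambda=\gamma^{-1}\Z_p^2$, taken up to scaling. This lattice is stable under $x$, $v$ and $w$, and we count the possibilities for it.

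Suppose first that $p$ divides both $\Nm v$ and $\Nm w$. Then $p\mid d$, and hence $p\mid n$. As $d$ is squarefree, $\Z_p[x]$ is the ring of integers of a ramified quadratic extension of $\Q_p$. So there are at most $2\le v_p(n)+1$ possibilities.

Otherwise write $\{v,w\}=\{z,z'\}$, where $\Nm z$ is a unit at $p$. If $z$ has no eigenvalue in $\Q_p$, then $\Z_p[z]$ is the ring of integers of the unramified quadratic extension, and there is at most one possibility. If $z$ has eigenvectors $e_+,e_-$, then its eigenvalues are distinct modulo $p$, so up to scaling
\[
\Lambda=\Z_pe_+\oplus p^i\Z_pe_-
\]
for some $i\in\Z$. Since $z'$ anticommutes with $z$, we have $z'e_+=ce_-$ and $z'e_-=c'e_+$, with $cc'=-\Nm z'$. Stability under $z'$ means that $-v_p(c')\le i\le v_p(c)$, which leaves $v_p(\Nm z')+1$ possibilities.

If $p^r\|L$ with $r\ge1$, we can say more. In this case $z=w$ and $z'=v$, and the eigenvalues of $w$ are congruent to $\pm2l_p$ modulo $p^r$. Let $e_+$ belong to the one congruent to $2l_p$. The pair $(\gamma x\gamma^{-1},\gamma y\gamma^{-1})$ is close, so $x$ and $y$ have a common $l_p$-eigenline in $\Lambda/p^r\Lambda$. On this line $w$ acts as $2l_p$, so it is spanned by $e_+$, and $v$ annihilates it. Hence $i\le v_p(c)-r$, and only $v_p(n)+1$ possibilities remain.

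We collect these bounds. An odd prime $p\nmid d$ contributes at most $(v_p(n)+1)(v_p(2d-Nn)+1)$. An odd prime $p\mid d$ contributes at most $v_p(n)+1$, unless it divides $2d-Nn$ but not $n$. In that case $p\mid s$ and $v_p(2d-Nn)=1$, so it contributes at most $2$. There are at most three such primes, and $24\cdot2^3=192$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{basic}]
Let $P$ be the number of close pairs. The fibres of $\Sigma\times\PP^1(\Z/L)\to\Omega_L$ all have the same size, and $|\Sigma\times\PP^1(\Z/L)|\le N\prod_{p\mid N}(1+1/p)$. Applying the Cauchy--Schwarz inequality on each fibre gives
\begin{equation}\label{norm}
\|\nu_L\|^2\le\frac{4N}{3}\cdot\frac{h+P}{h^2}.
\end{equation}

Put $X=2d/N$. We may assume $X\ge1$, since otherwise $P=0$. In the bound of Lemma \ref{pairs}, apply the first part of Lemma \ref{divisor} to the odd part of $n$, and to the largest divisor of $2d-Nn$ prime to $2d$. This introduces odd divisors $q_1\mid n$ and $q_2\mid2d-Nn$, with $q_1\le X^{1/3}$, $q_2\le(2d)^{1/3}$ and $(q_2,2d)=1$. The last condition forces $(q_2,Nn)=1$. So for given $q_1,q_2$, the integer $n$ lies in at most one residue class modulo $q_1q_2$. By the second part of Lemma \ref{divisor},
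\[
P\le192\cdot81\sum_{q_1,q_2}\tau(q_1)\tau(q_2)\Big(\frac{X}{q_1q_2}+1\Big)\le192\cdot81\Big(\frac{XV^2}{64}+\frac{(2dX)^{1/3}V}{16}\Big),
\]
where $V=(\frac13\log X+4)(\frac13\log2d+4)$. Since $Z\ge1$ we have $X\le\sqrt{2d}$, and so
\[
V\le\frac{(\log2d+24)(\log2d+12)}{18}\le\frac{G^2}{18}.
\]
Thus $P\le\frac34XG^4+54(2dX)^{1/3}G^2$. We substitute this into \eqref{norm}, and use $NX=2d$ and $N(2dX)^{1/3}=2dZ^{2/3}$, to get
\[
\|\nu_L\|^2\le\frac43Z\frac{\sqrt{2d}}{h}+\frac{2d}{h^2}\big(G^4+72Z^{2/3}G^2\big).\qedhere
\]
\end{proof}

\end{document}
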